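\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\DAlg}{\mathbf{DAlg}}
\newcommand{\dAn}{\mathbf{dAn}}
\newcommand{\dAff}{\mathbf{dAff}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Stk}{\mathbf{Stk}}
\newcommand{\Map}{\mathbf{Map}}
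\newcommand{\adm}{\mathrm{adm}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Comparison of the Foundations of Derived Analytic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived analytic geometry of Lurie and of Porta and Yu is the coherent part of bornological geometry, over $\CC$ and over every non-Archimedean field, with no finiteness hypothesis. More generally, we identify all analytic structures on a hypercomplete $\infty$-topos with an explicit class of sheaves of bornological algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, Notation, and Conventions}

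\subsection{Introduction}

The theme of this paper fits on one line.
\begin{quote}
$$\textrm{analytic functional calculus }=\textrm{ bornology}$$
\end{quote}
The functions on a derived analytic space need more structure than that of a derived ring, and there are two established ways to supply it. Lurie \cite{DAGV,DAGIX}, and Porta and Yu \cite{Por,PY18,PY20}, specify how to substitute functions into analytic maps. Their structure sheaf is a functor from the category $\cT$ of smooth analytic spaces to an $\infty$-topos. Ben-Bassat, Kelly and Kremnizer \cite{BKK} specify instead which families of functions are bounded. Their functions form a derived commutative algebra in ind-Banach spaces. Much derived analytic moduli theory is written in the first language, while quasi-coherent sheaves are available in the second.

The comparison theorem of \cite[\S9.2.1]{BKK} embeds part of the first theory in the second. It applies over $\CC$, to spaces with an $n$-coskeletal hypercover by derived Stein spaces whose truncations are cut out of some $\CC^N$ by finitely many functions. It passes through Pridham's rings with entire functional calculus \cite{Pri}, and the higher homotopy groups which it produces need not carry their Fr\'echet bornology. The non-Archimedean case is left for future work there.

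Pridham's own comparison has a non-Archimedean version for overconvergent spaces. More recently Soor \cite{Soo} has built derived rigid spaces directly from bornological algebras. Kelly and Mukherjee \cite{KM} realise these spaces, and derived Stein spaces, as geometric stacks on sites of affinoid or dagger affinoid algebras, and prove \'etale descent in characteristic zero. We know of no comparison between Soor's derived rigid spaces and those of Porta and Yu.

We strengthen the comparison theorem of \cite{BKK} in three ways.
\begin{enumerate}
\item The ground field $k$ may be $\CC$ or any complete non-trivially valued non-Archimedean field, of any characteristic.
\item The hypotheses of embeddability and coskeletality are removed. On affine objects we obtain an equivalence with the natural category of coherent bornological algebras, and it respects fibre products.
\item The comparison holds for arbitrary analytic structures on $\infty$-topoi, with no coherence assumption.
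\end{enumerate}
We prove the third point first and deduce the others from it.

\subsection{Outline of the Paper}

\subsubsection*{Section \ref{sec:charts}: Charts}
We collect the analytic input, and reduce from all smooth spaces to a class of Stein or affinoid ones, which we call charts.

\subsubsection*{Section \ref{sec:sheaves}: Analytic Sheaves of Bornological Algebras}
To a $\cT$-structure $E$ we attach a sheaf $E^b$ of connective derived bornological algebras, whose underlying sheaf of rings is $E(\A^1)$. We call a sheaf of such algebras \emph{analytic} if its sections are locally bounded, it is local for covers of charts, and its bounded families locally come from charts (Definition \ref{defn:analytic}).

\begin{thm}[Theorem \ref{thm:structures}]
For every $\infty$-topos $\cX$ the functor $E\mapsto E^b$ is fully faithful. If $\cX$ is hypercomplete, its essential image consists exactly of the analytic sheaves.
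\end{thm}

\subsubsection*{Section \ref{sec:affine}: Derived Stein and Affinoid Spaces}
Let $\dAn_k$ be the category of derived analytic spaces of Lurie and Porta--Yu. Let $\dAff_k\subset\dAn_k$ consist of the derived Stein spaces if $k=\CC$, and of the derived affinoid spaces otherwise. A connective derived bornological algebra $A$ is a \emph{derived affine algebra} if $\pi_0A\cong\cO(Z)$ for a Stein (resp.\ affinoid) space $Z$, and each $\pi_nA$ is the module of sections of a coherent sheaf on $Z$ with its canonical bornology.

\begin{thm}[Theorems \ref{thm:affine} and \ref{thm:pushout}]
Taking global sections of $E^b$ gives an anti-equivalence $\Gamma$ between $\dAff_k$ and the category of derived affine algebras. It sends fibre products to derived bornological tensor products. For all $X\in\dAff_k$ and $Y\in\dAn_k$ we have
$$\Map(Y,X)\simeq\Map(\Gamma(X),\Gamma(Y)).$$
\end{thm}

Here Stein spaces may have infinite dimension, and coherent sheaves need not be globally finitely generated.

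\subsubsection*{Section \ref{sec:stacks}: Stacks}
We globalise. Write $\Aff$ for the opposite of the category of all connective derived bornological algebras, and $\Stk$ for hypercomplete sheaves.

\begin{thm}[Theorem \ref{thm:stacks} and Proposition \ref{prop:etale}]
Let $\tau$ be the topology on $\Aff$ generated by the covers of derived affine algebras. There are fully faithful functors
$$\dAn_k\longrightarrow\Stk(\dAff_k)\longrightarrow\Stk(\Aff,\tau),$$
and the second preserves colimits and finite limits. For non-Archimedean $k$ one may also take for $\tau$ the descendable \'etale topology of \cite{BKK}, with radii in $|k^\times|$.
\end{thm}

\subsubsection*{Section \ref{sec:forget}: Forgetting the Bornology}
Homomorphisms of ordinary Stein or affinoid algebras are automatically continuous. We determine when the derived analogue holds.

\begin{thm}[Theorem \ref{thm:forget}]
The forgetful functor from derived affine algebras to simplicial commutative $k$-algebras is fully faithful if and only if $k$ has characteristic $p>0$ and $[k:k^p]<\infty$.
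\end{thm}

\subsection{Notation and Conventions}

\begin{itemize}
\item We call an analytic space \emph{affine} if it is a second countable Stein space, for $k=\CC$, or a strictly affinoid space, for non-Archimedean $k$. \emph{Discs} are centred at $0$. They are open and bounded over $\CC$, and closed with radius in $|k^\times|$ otherwise. The unit disc is $\DD$. Covers of rigid spaces are jointly surjective on the associated adic spaces.
\item $\bC$ is the derived $\infty$-category of $\mathrm{Ind}(\mathrm{Ban}_k)$ with its left $t$-structure, as in \cite[Chapter 5]{BKK}. Banach spaces are non-Archimedean when $k$ is. $\DAlg$ is the category of connective derived commutative algebras in $\bC$. Tensor products are derived, $\dq$ denotes the Koszul quotient, and grading is homological.
\item $\cP$ is the category of projective Banach spaces. They are compact projective generators of $\bC_{\ge0}$. For $P\in\cP$ and $V\in\bC$, we write $V^P$ for the mapping complex from $P$ to $V$. The functors $V\mapsto V^P$ are $t$-exact, preserve limits and colimits, and are jointly conservative. For a Fr\'echet space $V$, this is the space of bounded linear maps $P\to V$.
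\item $|V|=V^k$ is the underlying complex, or algebra, of $V$. We regard ordinary complexes and simplicial $k$-algebras as bornological through the left adjoint of $|-|$. If $R$ and $N$ are ordinary, then $(V\otimes_RN)^P\simeq V^P\otimes_RN$.
\end{itemize}

We use the following known facts.
\begin{enumerate}
\item[(F1)] Let $\cF$ be coherent on an affine space $Z$. Then $\cF(Z)$ is a nuclear Fr\'echet space over $\CC$. Otherwise it is a Banach space of countable type, and so lies in $\cP$. In both cases it is flat in $\bC$, and $\cF(Z)\otimes\cF'(Z')\simeq(\cF\boxtimes\cF')(Z\times Z')$. See \cite{BBK,BGR,Kau} and \cite[Chapter 5]{BKK}.
\item[(F2)] An algebraically exact complex of nuclear Fr\'echet spaces over $\CC$, or of Banach spaces, is exact in $\bC$. Indeed surjections are open, and bounded sets lift along them. In the nuclear case this is because bounded sets are precompact.
\item[(F3)] Coherent sheaves on affine spaces are globally generated and acyclic, also for the \'etale topology on affinoids \cite{GR,BGR,dJvdP}. For affine $Z$ and $W$, every $k$-algebra map $\cO(Z)\to\cO(W)$ is continuous and comes from a unique morphism $W\to Z$ \cite{For,Ben,BGR}.
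\item[(F4)] A map $R\to S$ in $\DAlg$ is \emph{formally \'etale} if $\LL_{S/R}\simeq0$. In this case
$$\Map_R(S,B)\simeq\Hom_{\pi_0R}(\pi_0S,\pi_0B)$$
for every $R$-algebra $B\in\DAlg$. Homotopy epimorphisms, that is, maps with $S\otimes_RS\simeq S$, are formally \'etale. So are the \emph{standard \'etale} maps $R\to(R\otimes\cO(D))\dq(p_1,\dots,p_m)$, where $D\subset\A^m$ is a polydisc and the Jacobian of $p$ is invertible in the quotient. See \cite[\S2.1, \S4.5, \S5.3]{BKK}.
\end{enumerate}

\section{Charts}\label{sec:charts}

\begin{defn}
Over $\CC$, a \emph{chart} is a Stein open subset of some $\CC^n$, and a map of charts is \emph{admissible} if it is an open immersion. Over a non-Archimedean field, a chart is an affinoid admitting an \'etale map to some $\A^n$, and a map of charts is admissible if it is \'etale. Charts form a full subcategory $\cT_0\subset\cT$, closed under finite products and admissible pullbacks.

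We write $M'\Subset M$ to mean that $M'$ is a relatively compact Stein open subset of $M$ over $\CC$, and that $M'=M$ otherwise.
\end{defn}

Every admissible map $V\to M$ has a \emph{presentation}: $V$ is the zero locus in $M\times D$, where $D\subset\A^m$, of $m$ functions $p_j$ whose Jacobian in the directions of $D$ is invertible on $V$. Over $\CC$ take $D=V$ and $p=z-w$. In the non-Archimedean case $D$ can be taken to be a polydisc \cite[Proposition 1.7.1]{Hub}.

\subsection{Transversality and Flatness}

The following Koszul computation goes back to Taylor \cite{Tay}.

\begin{lem}\label{lem:trans}
Let $V\to M$ be admissible, let $Z\to M$ be a map from an affine space, and let $\cF$ be coherent on $Z$.
\begin{enumerate}
\item We have $\cF(Z)\otimes_{\cO(M)}\cO(V)\simeq\cF(Z\times_MV)$.
\item If $D\subset\A^n$ is a polydisc or a complex chart, then $k[z_1,\dots,z_n]\to\cO(D)$ is a homotopy epimorphism.
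\item The map $\cO(M)\to\cO(V)$ is formally \'etale. Over $\CC$ it is a homotopy epimorphism.
\item For $B\in\DAlg$, every map $\cO(M)\to\pi_0B$ lifts to $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a presentation. The map $(\mathrm{pr},p):Z\times D\to Z\times\A^m$ is \'etale along the zero locus of $p$. So the Koszul complex of $p$ on $\mathrm{pr}^*\cF$ resolves the pullback of $\cF$ to $Z\times_MV$. By (F1)--(F3),
$$(\cF(Z)\otimes\cO(D))\dq(p)\simeq\cF(Z\times_MV).$$
The case $Z=M$, $\cF=\cO_M$ identifies the left side with the tensor product in (1). In the same way $\cO(D)\otimes_{k[z]}\cO(D)\simeq\cO(D\times D)\dq(z-w)\simeq\cO(D)$, which is (2). Part (3) follows from (1) with $Z=V$ over $\CC$, and from (F4) otherwise. By (2) and (3), $\cO(M)$ is formally \'etale over a polynomial algebra, which gives (4).
\end{proof}

In particular $\cO:\cT_0^{op}\to\DAlg$ sends finite products and admissible pullbacks to coproducts and pushouts.

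\begin{lem}\label{lem:flat}
Let $M'\Subset M$ be charts, and let $K\subset\cO(M)^r$ be any submodule. There are $b_1,\dots,b_s\in K$ with the following property. For $P\in\cP$, every bounded map $u:P\to\cO(M)^r$ with image in $K$ can be written on $M'$ as $\sum_jv_jb_j$, with $v_j\in\cO(M')^P$. Consequently $\cO(M')^P$ is a flat $|\cO(M)|$-module.
\end{lem}

\begin{proof}
In the non-Archimedean case $K$ is finitely generated and closed, and we lift $u$ along $\cO(M)^s\to K$ by (F2). Over $\CC$, the subsheaf $\mathcal K$ generated by $K$ is a directed union of coherent subsheaves of $\cO_M^r$. Such a union is stationary near the compact closure of $M'$. So finitely many $b_j\in K$ generate $\mathcal K|_{M'}$, and $\cO(M')^s\to\mathcal K(M')$ is surjective by (F3). Again we lift by (F2).

Taking for $K$ the module of relations among $r$ elements of $\cO(M)$, we obtain the equational criterion for flatness.
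\end{proof}

\subsection{Structures}

A \emph{$\cT$-structure} on an $\infty$-topos $\cX$ is a functor $E:\cT\to\cX$ which preserves finite products and pullbacks along \'etale maps, and sends \'etale covers to effective epimorphisms \cite[Definition 3.1.4]{DAGV}. Let $\Str(\cX)$ be the category of these, with all natural transformations. A transformation is \emph{local} if its naturality squares at \'etale maps are cartesian. We put $E^{\alg}=E(\A^1)$. We define $\cT_0$-structures in the same way, using admissible maps.

\begin{lem}[cf.\ {\cite[\S3.2]{DAGV}}]\label{lem:basis}
Restriction is an equivalence from $\cT$-structures to $\cT_0$-structures, with inverse given by left Kan extension. A transformation is local if and only if its restriction is.
\end{lem}

\begin{proof}
A $\cT_0$-structure $E$ extends to a colimit-preserving functor $E_!$ from presheaves on $\cT_0$ to $\cX$. It preserves finite products. It factors through sheaves, because it sends the \v Cech nerve of a cover to that of an effective epimorphism. Regard objects of $\cT$ as sheaves on $\cT_0$.

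Call a map of sheaves $G\to H$ \emph{good} if $E_!$ preserves its pullback along every $H'\to H$. Colimits are universal, so it suffices to test representable $H'$, and good objects over a fixed $H$ are closed under colimits. By descent in $\cX$, a map is good if all its base changes to representables are. Admissible maps of charts are good.

Let $N\to M$ be \'etale, with $M$ a chart. Cover $N$ by open charts $N_i$ admissible over $M$. A finite intersection of the $N_i$ is open in one of them, so it has an open cover all of whose finite intersections are charts admissible over $M$. Using \v Cech nerves twice, $N$ is an iterated colimit of such charts, and $N\to M$ is good. Hence all \'etale maps in $\cT$ are good, and $E_!|_{\cT}$ is a $\cT$-structure.

Every $\cT$-structure preserves these \v Cech colimits, so it is the Kan extension of its restriction. Finally, locality of a transformation at $N\to M$ can be checked after covering $M$ by charts, and then passes to the same colimits in $N$.
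\end{proof}

\section{Analytic Sheaves of Bornological Algebras}\label{sec:sheaves}

\subsection{The Adjunction}

Let $E$ be a functor from $\cT_0$ to spaces which preserves finite products. Let $\mathcal I_E$ be the opposite of its category of elements. Its objects are the pairs $(M,m)$ with $m\in E(M)$. It has finite coproducts, so it is sifted. Put
$$\bF(E)=\colim_{(M,m)\in\mathcal I_E}\cO(M)\in\DAlg.$$
This is the construction used for Lawvere theories in \cite[Chapter 4]{BKK}.

Let $\DAlg(\cX)$ be the category of $\DAlg$-valued sheaves on $\cX$. For $B\in\DAlg(\cX)$ we have sheaves $B^P$ and $|B|$, with homotopy sheaves $\pi_nB^P$ and $\pi_n|B|$. Define $\bR B:\cT_0\to\cX$ by
$$\bR B(M)(U)=\Map(\cO(M),B(U)).$$
It preserves finite products and admissible pullbacks.

Write $\cX$ as a left exact localisation of presheaves on a small generating subcategory. For $E\in\Str(\cX)$, let $E^b$ be the sheafification of $U\mapsto\bF(E(-)(U))$. By construction
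\begin{equation}\label{eq:adj}
\Map(E^b,B)\simeq\Map(E|_{\cT_0},\bR B).
\end{equation}
Sifted colimits and sheafification commute with $(-)^P$. Hence
\begin{equation}\label{eq:formula}
(E^b)^P\simeq E_!\bigl(M\mapsto\cO(M)^P\bigr).
\end{equation}
Thus $E\mapsto E^b$ commutes with pullback along geometric morphisms, and $|E^b|\simeq E^{\alg}$ by Lemma \ref{lem:basis}. A section $m\in E(M)(U)$ gives a map $m^*:\cO(M)\to E^b(U)$.

\subsection{Full Faithfulness}

As in \cite[\S4.3]{BKK}, homotopy epimorphisms reduce the problem to comparing two subobjects. The work is to show that the bornology detects when a function takes values in a given domain.

\begin{prop}\label{prop:unit}
For $E\in\Str(\cX)$ the unit $E|_{\cT_0}\to\bR E^b$ is an equivalence.
\end{prop}

\begin{proof}
Let $M\subset\A^n$ be a polydisc or a complex chart. By Lemma \ref{lem:trans}(2), the unit at $M$ is an inclusion of subobjects of $E(\A^n)\simeq|E^b|^n$. So, given $\phi:\cO(M)\to E^b(U)$, we must show that $f=\phi(z)$ lies in $E(M)$. This is local on $U$.

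\emph{The complex case.} Choose a proper holomorphic map $h:M\to\CC^r$ \cite{Nar}. Locally $\phi(h)$ lies in $E(D)$ for a polydisc $D$. The unit then gives a map $\cO(D)\to E^b(U)$ sending the coordinates $w$ to $\phi(h)$. So $\phi$ extends to
$$\cO(M)\otimes_{\CC[w]}\cO(D)\simeq\cO(M'),\qquad M'=h^{-1}(D)\Subset M.$$
Cover $\CC^n$ by $M$ and by balls $W$ disjoint from $M'$. Let $U_W\subset U$ be the locus where $f$ lies in $E(W)$. Then $E^b(U_W)$ is an algebra over $\cO(M')\otimes_{\CC[z]}\cO(W)\simeq0$, so $0=1$ in $E^{\alg}(U_W)$. The points $0,1\in\CC$ have disjoint neighbourhoods, so $U_W$ maps to $E(\emptyset)=\emptyset$. Thus every $U_W$ is empty, and $f$ lies in $E(M)$.

\emph{The non-Archimedean case.} First let $M=\DD$. The Banach space $k\langle z\rangle$ lies in $\cP$. By \eqref{eq:formula}, there are locally a chart $N$, a section $m\in E(N)(U)$, and a bounded linear map $u:k\langle z\rangle\to\cO(N)$ such that $\phi\simeq m^*u$ as linear maps. Let $I=(h_1,\dots,h_s)$ be the kernel of $m^*:\cO(N)\to(\pi_0E^{\alg})(U)$.

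Modulo $I$ the map $u$ is an algebra homomorphism, so $g=u(z)$ is power-bounded in $\cO(N)/I$. It is therefore integral over the image of $\cO(N)^\circ$ \cite[\S6.3.5]{BGR}. That is,
$$g^d+a_1g^{d-1}+\dots+a_d=\textstyle\sum_jc_jh_j,\qquad a_i\in\cO(N)^\circ,\quad c_j\in\cO(N).$$
For small $\epsilon\in|k^\times|$ the right side has absolute value at most $1$ on $N'=\{|h_j|\le\epsilon\text{ for all }j\}$. Hence $g$ maps $N'$ to $\DD$. Each $m^*h_j$ vanishes in $\pi_0E^{\alg}$, so $m$ lies in $E(N')$. Thus $f=m^*g$ lies in $E(\DD)$.

By rescaling and taking products, the unit is an equivalence on polydiscs. A general chart $M$ is \'etale over a polydisc $D_1$. Choose a presentation $p$ on $D_1\times D$. For small $\epsilon$, the Jacobian of $p$ is invertible on $V=\{|p_j|\le\epsilon\text{ for all }j\}$. Now $V$ is an admissible pullback of polydiscs. If $D_\epsilon$ is the polydisc of radius $\epsilon$, then $M$ is the pullback of the \'etale map $(\mathrm{pr},p):V\to D_1\times D_\epsilon$ along $D_1\times\{0\}$. Both functors preserve these pullbacks.
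\end{proof}

\subsection{The Essential Image}

\begin{defn}\label{defn:analytic}
A sheaf $B\in\DAlg(\cX)$ is \emph{analytic} if the following hold.
\begin{enumerate}
\item[(A1)] Every map $k[z]\to B(U)$ extends, locally on $U$, to $\cO(D)$ for some disc $D$.
\item[(A2)] For every admissible cover $\{V_i\to M\}$ of a chart, every map $\cO(M)\to B(U)$ extends, locally on $U$, to some $\cO(V_i)$.
\item[(A3)] For $P\in\cP$ and $n\ge0$, every section of $\pi_nB^P$ is locally a finite sum $\sum_i\phi(u_i)s_i$. Here $\phi:\cO(M)\to B(U)$ is an algebra map with $M$ a chart, $u_i\in\cO(M)^P$, and the $s_i$ are sections of $\pi_n|B|$.
\end{enumerate}
\end{defn}

Homotopy groups do not commute with sifted colimits. The key observation is that the colimit defining $\bF(E)$ becomes filtered after a change of scalars.

\begin{lem}\label{lem:filtered}
Let $E$ be a functor from $\cT_0$ to spaces which preserves finite products, and let $R=|\bF(E)|$. For $x=(M,m)\in\mathcal I_E$ put $G(x)=\cO(M)\otimes_{|\cO(M)|}R$. Then $\bF(E)$ is a filtered colimit of algebras $G(x)$, along their natural maps to $\bF(E)$.
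\end{lem}

\begin{proof}
Since $\mathcal I=\mathcal I_E$ is sifted, $\colim_{\mathcal I}G\simeq\bF(E)\otimes_RR\simeq\bF(E)$.

A morphism $x=(M,m)\to y=(N,m')$ induces a morphism $x\sqcup y\to y$, given by a graph embedding $N\to M\times N$. The module $\cO(N)$ has a resolution by finite free $\cO(M\times N)$-modules. Over $\CC$ this is a Koszul complex, and otherwise it exists because the ring is Noetherian. By (F2) the resolution is exact in $\bC$, so
$$\cO(M\times N)\otimes_{|\cO(M\times N)|}|\cO(N)|\simeq\cO(N).$$
Thus $G$ inverts $x\sqcup y\to y$, and hence also its section $y\to x\sqcup y$. If there is also a morphism $y\to x$, then by symmetry $G$ inverts $x\to x\sqcup y$, and so it inverts the original morphism $x\to y$.

Let $\mathcal I_y$ be the full subcategory of objects admitting a morphism to $y$. It is closed under finite coproducts. So the projection $(\mathcal I_y)_{y/}\to\mathcal I_y$ is a right adjoint, and is therefore cofinal. Its source has an initial object, and we have just seen that $G$ inverts all morphisms there. Hence $\colim_{\mathcal I_y}G\simeq G(y)$. Finally, $\mathcal I$ is the directed union of the $\mathcal I_y$.
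\end{proof}

\begin{prop}\label{prop:isanalytic}
For $E\in\Str(\cX)$ the sheaf $E^b$ is analytic.
\end{prop}

\begin{proof}
Conditions (A1) and (A2) follow from Proposition \ref{prop:unit}, because $E$ preserves covers. By Lemma \ref{lem:filtered}, a section of $\pi_n(E^b)^P$ locally comes from
$$\pi_n\bigl(\cO(M)^P\otimes_{|\cO(M)|}|E^b(U)|\bigr)$$
for some $m\in E(M)(U)$. Localising further, $m$ lies in $E(M')$ for some $M'\Subset M$. The section then comes from $\pi_n(\cO(M')^P\otimes_{|\cO(M)|}|E^b(U)|)$. By Lemma \ref{lem:flat} this group is $\cO(M')^P\otimes_{|\cO(M)|}\pi_n|E^b(U)|$, which gives (A3).
\end{proof}

\begin{lem}\label{lem:separated}
Let $B$ be analytic. Evaluation on vectors of $P$ embeds $\pi_nB^P$ in the sheaf of all linear maps $P\to\pi_n|B|$.
\end{lem}

\begin{proof}
Suppose that $\sigma=\sum_{i=1}^r\phi(u_i)s_i$ over $U$ vanishes on all vectors. Then $u=(u_i)$ has image in
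$$K=\{a\in\cO(M)^r:\textstyle\sum_i\phi(a_i)s_i=0\text{ in }(\pi_n|B|)(U)\}.$$
By (A2), $\phi$ locally extends to a map $\phi'$ on $\cO(M')$ with $M'\Subset M$. Write $u=\sum_jv_jb_j$ on $M'$ as in Lemma \ref{lem:flat}. Then $\sigma=\sum_j\phi'(v_j)\sum_i\phi(b_{j,i})s_i=0$.
\end{proof}

\begin{thm}\label{thm:structures}
For every $\infty$-topos $\cX$, the functor $\Str(\cX)\to\DAlg(\cX)$, $E\mapsto E^b$, is fully faithful. If $\cX$ is hypercomplete, it is an equivalence onto the analytic sheaves, with inverse $\bR$.
\end{thm}

\begin{proof}
Full faithfulness follows from \eqref{eq:adj}, Proposition \ref{prop:unit} and Lemma \ref{lem:basis}. The image consists of analytic sheaves by Proposition \ref{prop:isanalytic}.

Let $B$ be analytic. By (A2), $\bR B$ is a $\cT_0$-structure, and so extends to some $E\in\Str(\cX)$. Consider the counit $E^b\to B$. The sheaf $|E^b|=E(\A^1)$ is the increasing union, over discs $D$, of the subobjects $\bR B(D)$ of $|B|$. So $|E^b|\simeq|B|$ by (A1).

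Every map $\cO(M)\to B(U)$ lifts to $E^b(U)$ by construction. Hence $\pi_n(E^b)^P\to\pi_nB^P$ is surjective by (A3) for $B$. It is injective by Lemma \ref{lem:separated} for $E^b$. Since $\cX$ is hypercomplete, the counit is an equivalence.
\end{proof}

\section{Derived Stein and Affinoid Spaces}\label{sec:affine}

For an affine space $Z$, let $\cX_Z$ be the $\infty$-topos of hypercomplete sheaves on $Z$. We use the usual topology over $\CC$ and the \'etale topology otherwise. A pair $(\cX,E)$ with $E\in\Str(\cX)$ belongs to $\dAff_k$ if $(\cX,\pi_0E^{\alg})$ is $k$-linearly equivalent to some $(\cX_Z,\cO_Z)$ and all $\pi_nE^{\alg}$ are coherent. We call $Z$ its \emph{truncation}. The pair belongs to $\dAn_k$ if $\cX$ is hypercomplete and the pair is locally in $\dAff_k$ \cite[\S12]{DAGIX}, \cite[\S2]{PY18}.

A morphism $(\cY,E')\to(\cX,E)$ is a geometric morphism $\psi$ together with a local transformation $\psi^{-1}E\to E'$. For $X=(\cX,E)$, we let $\Gamma(X)\in\DAlg$ be the global sections of $E^b$.

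\subsection{The Small Site}

Call $V\to Z$ \emph{elementary} if it is the base change of an admissible map of charts. Let $Z_\adm$ be the category of spaces over $Z$ whose structure map is a finite composite of elementary maps. It has finite limits. We claim that its hypercomplete sheaves form $\cX_Z$.

In the non-Archimedean case every affinoid \'etale over $Z$ is elementary: embed $Z$ in a polydisc and lift a presentation, as in \cite[\S3.1]{PY18}.

Over $\CC$ we must see that $Z_\adm$ is a basis of $Z$. Let $Z'$ be the union of the irreducible components through a point $x$. Choose $g\in\cO(Z)$ with $g(x)=1$ which vanishes on all other components. The reduced space $Z'$ has finite dimension, so by \cite{Nar} and (F3) there is a map $h:Z\to\CC^r$ which is proper and injective on $Z'$. The elementary sets $\{|g-1|<1,\ \|h-h(x)\|<\epsilon\}$ then form a neighbourhood basis of $x$.

\begin{lem}\label{lem:acyclic}
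For coherent $\cF$ and $P\in\cP$, the presheaf $\cF^P:V\mapsto\cF(V)^P$ is a sheaf, acyclic on every $V\in Z_\adm$. Moreover, let $(\cF_n)_{n\ge0}$ be coherent sheaves and let $G$ be a presheaf of connective complexes.
\begin{enumerate}
\item If the homotopy presheaves of $G$ are the $\cF_n^P$, then $G$ is a hypercomplete sheaf.
\item If $G$ is a hypercomplete sheaf with homotopy sheaves $\cF_n^P$, then $\pi_nG(V)=\cF_n(V)^P$.
\end{enumerate}
\end{lem}

\begin{proof}
Covers have countable subcovers over $\CC$, and finite ones otherwise. For these the augmented \v Cech complex of $\cF^P$ is exact by (F2) and (F3). This proves the first claim. In (1), acyclicity shows inductively that each Postnikov truncation of $G$ is a sheaf, and $G$ is their limit. In (2), let $\widehat G$ be the limit of the Postnikov tower of the sheaf $G$. Acyclicity gives $\pi_n\widehat G(V)=\cF_n(V)^P$. So $G\to\widehat G$ is an isomorphism on homotopy sheaves, and hence an equivalence.
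\end{proof}

\subsection{Global Sections}

Fix $X=(\cX_Z,E)\in\dAff_k$, and put $\cF_n=\pi_nE^{\alg}$. The definition identifies $\pi_0E^{\alg}$ with $\cO_Z$ only as a sheaf of rings. We must check that $E$ also has the usual unit disc.

\begin{lem}\label{lem:disc}
Let $V\in Z_\adm$ and $f\in E^{\alg}(V)$. If the image $\bar f\in\cO(V)$ of $f$ maps $V$ to $\DD$, then $f$ lies in $E(\DD)$.
\end{lem}

\begin{proof}
By (F3), wherever $f$ lies in $E(W)$ for an open chart $W\subset\A^1$, the function $\bar f$ takes values in $W$.

Over $\CC$ we may localise so that $|\bar f|\le\rho<1$. Cover $\CC$ by $\DD$ and by balls in $\{|z|>\rho\}$. The loci corresponding to the balls are empty, which proves the claim.

In the non-Archimedean case put $A=\cO(V)$. The locus where $f$ lies in $E(\DD)$ is a subobject of $V$ in the \'etale topos, so it is an open subset $\Omega\subset\Spa(A,A^\circ)$. For a monic polynomial $q\in k^\circ[z]$, the line is covered by $\DD$ and the affinoids $\{|q|\ge1,\ |z|\le r\}$. Hence $|q(\bar f)|\ge1$ at every point outside $\Omega$.

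Suppose that $x\notin\Omega$. Let $\kappa$ be the residue field of the valuation ring of $x$, and let $S\subset\kappa$ be the image of $A^\circ$. Then $S$ is a finitely generated algebra over the residue field $\tilde k$ of $k$ \cite[\S6.3]{BGR}. Choose a maximal ideal $\mathfrak n\subset S$ and a valuation ring of $\kappa$ dominating $S_{\mathfrak n}$. The composite valuation is a specialisation $y$ of $x$ in $\Spa(A,A^\circ)$, so $y\notin\Omega$. The image of $\bar f$ in $S/\mathfrak n$ is algebraic over $\tilde k$. A monic lift $q$ of its minimal polynomial satisfies $|q(\bar f)(y)|<1$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:sections}
Evaluation identifies $\pi_n(E^b)^P$ with $\cF_n^P$. Hence $\Gamma(X)$ is a derived affine algebra, with $\pi_n\Gamma(X)\cong\cF_n(Z)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:separated}, both are subsheaves of the sheaf of linear maps $P\to\cF_n$. Algebra maps $\cO(M)\to\cO(V)$ are continuous by (F3), so (A3) gives $\pi_n(E^b)^P\subset\cF_n^P$.

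Conversely, let $\sigma\in\cF_n(V)^P$. After localising, there is a closed immersion $g:V\to D$ into a polydisc, and $\cF_n|_V$ is generated by sections $s_1,\dots,s_r$. The map $\cO(D)^r\to\cF_n(V)$ is surjective, so by (F2)
\begin{equation}\label{eq:localform}
\sigma=\textstyle\sum_ig^*(u_i)s_i,\qquad u_i\in\cO(D)^P.
\end{equation}
Localising again, lift the coordinates of $g$ to $E^{\alg}$. By Lemma \ref{lem:disc} they define a section $m$ of $E(D)$, and $m^*$ induces $g^*$ by (F3). So $\sigma$ lies in $\pi_n(E^b)^P$.

Lemma \ref{lem:acyclic}(2) now gives $(\pi_n\Gamma(X))^P\cong\cF_n(Z)^P$ naturally in $P$, and so $\pi_n\Gamma(X)\cong\cF_n(Z)$. The multiplications agree because they agree on elements.
\end{proof}

\subsection{The Spectrum}

Let $A$ be a derived affine algebra, with $\pi_0A=\cO(Z)$ and $\pi_nA=\cF_n(Z)$. Let $V=Z\times_MM'$ be elementary. Lift $\cO(M)\to\pi_0A$ to $A$, and put
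$$A_V=A\otimes_{\cO(M)}\cO(M').$$
By Lemma \ref{lem:trans}, this is a formally \'etale $A$-algebra with $\pi_nA_V=\cF_n(V)$. Iterating, we obtain such an algebra for every $V\in Z_\adm$. By (F4), for every $A$-algebra $B$,
\begin{equation}\label{eq:univ}
\Map_A(A_V,B)\simeq\Hom_{\cO(Z)}(\cO(V),\pi_0B).
\end{equation}
So $A_V$ is independent of the choices and functorial in $V$. By Lemma \ref{lem:acyclic}(1), $V\mapsto A_V$ is a sheaf $\widetilde A\in\DAlg(\cX_Z)$.

This sheaf is analytic. By (F4), conditions (A1) and (A2) can be checked on $\pi_0A_V=\cO(V)$, where they follow from (F3). Condition (A3) follows from \eqref{eq:localform}, since $g^*$ lifts to $A_V$ by Lemma \ref{lem:trans}(4). By Theorem \ref{thm:structures}, $\widetilde A\simeq E_A^b$ for the structure $E_A=\bR\widetilde A$. We put
$$\Spec A=(\cX_Z,E_A)\in\dAff_k.$$
It satisfies $\Gamma(\Spec A)\simeq A$.

\begin{prop}[cf.\ {\cite[Theorem 2.2.12]{DAGV}}]\label{prop:spec}
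For $Y\in\dAn_k$, the map $\Map(Y,\Spec A)\to\Map(A,\Gamma(Y))$ is an equivalence.
\end{prop}

\begin{proof}
Write $Y=(\cY,E)$ and fix $a:A\to\Gamma(Y)$. Define $\Phi:Z_\adm\to\cY$ by
$$\Phi(V)(U)=\Map_A(A_V,E^b(U)).$$
Suppose that $U\in\cY$ is affine, with truncation $U_0$. Then $a$ induces a map $U_0\to Z$. By \eqref{eq:univ}, Proposition \ref{prop:sections} and (F3), $\Phi(V)|_U$ is represented by $V\times_ZU_0$. Hence $\Phi$ preserves finite limits and covers.

Since $\cY$ is hypercomplete, geometric morphisms $\cY\to\cX_Z$ correspond to functors $\psi:Z_\adm\to\cY$ preserving finite limits and covers \cite[6.2.3.20, 6.5.2.13]{HTT}. By Theorem \ref{thm:structures}, a transformation $\alpha:\psi^{-1}E_A\to E$ is the same as a map $\widetilde A\to\psi_*E^b$. Those inducing $a$ are the natural families of $A$-algebra maps $A_V\to E^b(\psi(V))$, that is, the transformations $\theta:\psi\to\Phi$. We show that $\alpha$ is local if and only if $\theta$ is an equivalence. The fibre over $a$ is then contractible.

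Let $M'\to M$ be an admissible map of charts. The sheaf $E_A(M)$ is covered by the objects $V\in Z_\adm$ equipped with a map $\cO(M)\to A_V$. Put $V'=V\times_MM'$. Since $A_{V'}\simeq A_V\otimes_{\cO(M)}\cO(M')$, we have
$$V'\simeq V\times_{E_A(M)}E_A(M'),\qquad\Phi(V')\simeq\Phi(V)\times_{E(M)}E(M').$$
By Lemma \ref{lem:basis}, $\alpha$ is therefore local if and only if
$$\psi(V')\to\psi(V)\times_{\Phi(V)}\Phi(V')$$
is an equivalence for every elementary $V'\to V$. Now $\theta_Z$ is a map between final objects, and every object of $Z_\adm$ is reached from $Z$ by finitely many elementary maps. So the condition holds exactly when $\theta$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:affine}
The functors $\Gamma$ and $\Spec$ are inverse anti-equivalences between $\dAff_k$ and the category of derived affine algebras. For $X\in\dAff_k$ and $Y\in\dAn_k$ we have $\Map(Y,X)\simeq\Map(\Gamma(X),\Gamma(Y))$.
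\end{thm}

\begin{proof}
Let $X=(\cX_Z,E)$ and $A=\Gamma(X)$. By Proposition \ref{prop:spec}, it remains to see that the map $X\to\Spec A$ corresponding to the identity of $A$ is an equivalence. Its functor $\Phi$ is the Yoneda embedding, so it is the identity on $\cX_Z$. The map $\widetilde A\to E^b$ induces $\cO_Z$-linear endomorphisms of the $\cF_n$ which are the identity on global sections. They are therefore the identity. By Proposition \ref{prop:sections}, $\widetilde A\to E^b$ is an equivalence, and hence so is $E_A\to E$.
\end{proof}

\subsection{Fibre Products}

For $R\in\DAlg$, a \emph{finite cell module} is a finite iterated extension of modules $R[i]$ with $i\ge0$. Call a connective module \emph{almost perfect} if for every $d$ it receives a $d$-connective map from a finite cell module. The usual closure properties hold, with the usual proofs \cite[\S7.2.4]{HA}, since $|-|$ is $t$-exact. The class is closed under finite colimits, geometric realisations, tensor products and base change. It is closed under restriction along $R\to S$ when $S$ is almost perfect over $R$. It contains each connective module whose homotopy groups belong to it.

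Let $\Delta$ be a polydisc. A finite cell module over $\cO(\Delta)$ is a bounded complex of finite free modules. So by (F2) and (F3), every almost perfect $\cO(\Delta)$-module $N$ has homotopy groups of the form $\cG(\Delta)$ with $\cG$ coherent, and satisfies
\begin{equation}\label{eq:algebraic}
\cO(\Delta)\otimes_{|\cO(\Delta)|}|N|\simeq N.
\end{equation}

The passage to the limit in the next proof follows the treatment of base change for coadmissible modules in \cite[\S5.4]{BKK}.

\begin{thm}\label{thm:pushout}
Derived affine algebras are closed under finite colimits in $\DAlg$. Hence $\Gamma:\dAff_k\to\Aff$ preserves finite limits.
\end{thm}

\begin{proof}
Let $B\leftarrow A\to C$ be derived affine algebras, with truncations $Z_B$, $Z_A$, $Z_C$. Put $Q=B\otimes_AC$ and $S=B\otimes C$. By (F1), $S$ is derived affine with truncation $Z_B\times Z_C$. Since $\pi_0S\to\pi_0Q$ is surjective, it suffices to show that each $\pi_nQ$ is the module of sections of a coherent sheaf on $Z_B\times Z_C$.

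Call $A$ \emph{small} if there are a polydisc $\Delta_A$ and a map $\cO(\Delta_A)\to A$, surjective on $\pi_0$, which makes $A$ almost perfect. In the non-Archimedean case every derived affine algebra is small.

Suppose that $A$, $B$ and $C$ are small. Then $S$ is almost perfect over $\cO(\Delta_B\times\Delta_C)$. So is
$$S'=B\otimes_{\cO(\Delta_A)}C\simeq B\otimes_{k[z]}C,$$
since it is a Koszul complex on $S$. The bar construction relative to $\cO(\Delta_A)$ writes $Q$ as a realisation of almost perfect $S'$-modules. So $Q$ is almost perfect over $\cO(\Delta_B\times\Delta_C)$, and its homotopy groups come from coherent sheaves. They are $\pi_0S$-modules, so these sheaves live on $Z_B\times Z_C$.

Now let $k=\CC$ and let $A$ be arbitrary. We use the exhaustion of a Stein space by analytic polyhedra \cite[Chapter IV]{GR}. For each compact $K\subset Z_A$, there are a map $g:Z_A\to\CC^r$ and a relatively compact open and closed part $V^+$ of $g^{-1}(2\DD^r)$ such that $g:V^+\to2\DD^r$ is a closed immersion and $K\subset V=V^+\cap g^{-1}(\DD^r)$. The set $V$ lies in $Z_{A,\adm}$, since an open and closed subset is cut out by an idempotent. Coherent sheaves on $2\DD^r$ have resolutions by finite free sheaves on $\DD^r$, so $A_V$ is small.

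Choose exhaustions of $Z_A$, $Z_B$ and $Z_C$ by such sets, compatibly with the two maps. Let $A_j$, $B_j$, $C_j$ be the corresponding small algebras. The map $A\to A_j$ is a homotopy epimorphism, so
$$Q_j=B_j\otimes_{A_j}C_j\simeq(B_j\otimes C_j)\otimes_SQ.$$
By the small case and Lemma \ref{lem:trans}(1), the sheaves attached to the $\pi_nQ_j$ glue to a coherent sheaf $\cG_n$ on $Z_B\times Z_C$.

For a coherent sheaf $\cG$ on a Stein space $W$ exhausted by Stein open sets $W_j$, the sequence
$$0\to\cG(W)\to\textstyle\prod_j\cG(W_j)\to\prod_j\cG(W_j)\to0$$
is exact, because $H^1(W,\cG)=0$. By (F2), $\cG(W)\simeq\lim_j\cG(W_j)$ in $\bC$. Together with (F1) this gives
$$B\otimes A^{\otimes i}\otimes C\simeq\lim_jB_j\otimes A_j^{\otimes i}\otimes C_j\qquad(i\ge0).$$
Sequential limits in $\bC$ lower connectivity by at most one, so they commute with realisations of connective objects. Thus $Q\simeq\lim_jQ_j$, and $\pi_nQ\cong\cG_n(Z_B\times Z_C)$.
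\end{proof}

\section{Stacks}\label{sec:stacks}

An \emph{analytic cover} of a derived affine algebra $A$ is a family $\{A\to A_{V_i}\}$, where the $V_i\in Z_\adm$ cover $Z$. By construction these covers are stable under composition, and under base change between derived affine algebras. By Theorem \ref{thm:affine}, $\Spec A_V$ is the restriction of $\Spec A$ to $V$. So analytic covers generate the topology of Porta and Yu on $\dAff_k$.

Their smooth maps are those which are locally \'etale over a relative polydisc \cite{PY20}. These correspond to the maps which locally have the form $A\to(A\otimes\cO(D))_V$. Thus $\Gamma$ identifies their stacks, and their $n$-geometric stacks for every $n$, with those on the site of derived affine algebras. It remains to pass to all bornological affines. We work in a universe in which $\Aff$ is small.

\begin{defn}
A topology $\tau$ on $\Aff$ is \emph{compatible} if a sieve on a derived affine algebra is a $\tau$-cover exactly when it contains an analytic cover.
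\end{defn}

The topology generated by analytic covers is compatible, by the stability properties above.

\begin{thm}\label{thm:stacks}
For every compatible topology $\tau$, the functors
$$\dAn_k\longrightarrow\Stk(\dAff_k)\longrightarrow\Stk(\Aff,\tau)$$
are fully faithful. The second preserves colimits and finite limits.
\end{thm}

\begin{proof}
For the first functor, the functor of points $h$, we recall the standard argument (cf.\ \cite[\S2.4]{DAGV}). Let $X$ and $Y=(\cY,E)$ be derived analytic spaces, and let $Y_U$ be the restriction of $Y$ to $U\in\cY$. The functor $U\mapsto h(Y_U)$ preserves colimits. Indeed, this can be checked on the small site of each affine $\psi:W\to Y$, where it becomes $U\mapsto\psi^{-1}U$. Hence both $\Map(Y_U,X)$ and $\Map(h(Y_U),h(X))$ send colimits in $U$ to limits. They agree for affine $U$, and these generate the hypercomplete $\infty$-topos $\cY$ under colimits.

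The second functor $i^\#$ is left Kan extension along $i=\Gamma:\dAff_k\to\Aff$, followed by sheafification. It is left exact by Theorem \ref{thm:pushout}. Restriction $i^*$ preserves sheaves, since $i$ preserves covers and fibre products. By compatibility, $i^*$ also sends covering sieves to local equivalences. So it commutes with sheafification, and $i^*i^\#\simeq\mathrm{id}$ because $i$ is fully faithful. Both $i^*$ and $i^\#$ preserve colimits and finite limits, and hence $\infty$-connective maps. The conclusion therefore passes to hypercompletions.
\end{proof}

We finish this section with the \'etale topology of \cite{BKK}. Its covers are characterised in \cite[\S9.2.3]{BKK} under a sous-perfectoid hypothesis, and in \cite{KM} in characteristic zero. For solid modules see \cite{Mik}. We need the statement over any field.

\begin{prop}\label{prop:etale}
Let $k$ be non-Archimedean and let $A$ be a derived affine algebra. The standard \'etale $A$-algebras are exactly the $A_V$. A finite family $\{A\to A_{V_i}\}$ is an analytic cover if and only if $A\to\prod_iA_{V_i}$ is descendable. Hence the topology of finite descendable families of standard \'etale maps is compatible.
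\end{prop}

\begin{proof}
A standard \'etale $A$-algebra is formally \'etale, and its $\pi_0$ is $\cO(V)$ for some $V\in Z_\adm$. By (F4) it is $A_V$. Every $V$ occurs, by lifting a presentation.

Recall that $A\to B$ is descendable if $A$ lies in the thick tensor ideal generated by $B$ \cite[\S3.3]{Mat}. Base change is then conservative. Applying this to residue fields shows that the image of $\coprod V_i\to Z$ contains every classical point. This image is a quasi-compact open subset of the adic space, so it is the whole space.

Conversely, descendability is stable under composition and is inherited from a refinement \cite[\S3.3]{Mat}. A property of affinoid \'etale covers with these two features holds for all of them once it holds for rational covers and finite \'etale surjections \cite[Proposition 3.2.2]{dJvdP}, \cite[Proposition 8.2.20]{KL}. For a rational cover, the sheaf property of $\widetilde A$ writes $A$ as a finite limit of $\prod_iA_{V_i}$-modules. For a finite \'etale surjection $V\to Z$, the formula $\pi_nA_V=\cF_n(V)$ shows that $A_V$ is a finite projective $A$-module. The unit $A\to A_V$ splits on $\pi_0$, and therefore splits.
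\end{proof}

\section{Forgetting the Bornology}\label{sec:forget}

\begin{thm}\label{thm:forget}
The functor $A\mapsto|A|$ from derived affine algebras to simplicial commutative $k$-algebras is fully faithful if and only if $\operatorname{char}k=p>0$ and $[k:k^p]<\infty$.
\end{thm}

\begin{proof}
Suppose that $\operatorname{char}k=p$ and $[k:k^p]<\infty$. Let $D=\DD^n$ and $T=|\cO(D)|$. Choose a basis $(e_a)$ of $k$ over the complete field $k^p$. The elements $e_az^\alpha$ with $0\le\alpha_i<p$ form a basis both of $k[z]$ and of $T$ over their subrings of $p$-th powers. So the flat map $k[z]\to T$ has invertible relative Frobenius, and its algebraic cotangent complex vanishes \cite[Lemma 6.5.13]{GaR}.

For a derived affine algebra $B$, compare $\Map(\cO(D),B)$ and $\Map(T,|B|)$ over $|B|^n$. By (F3), (F4) and the algebraic analogue of (F4), both have fibres $\Hom_{k[z]}(T,\pi_0|B|)$. So they are equivalent. By \eqref{eq:algebraic}, any derived affine algebra $A$ is a pushout $\cO(D)\otimes_T|A|$. Hence
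$$\Map(A,B)\simeq\Map(\cO(D),B)\times_{\Map(T,|B|)}\Map(|A|,|B|)\simeq\Map(|A|,|B|).$$

Now let $k$ be any other field. Put $M=\CC$ in the complex case and $M=\DD$ otherwise. Let $R=|\cO(M)|$ and $N=|\cO(\DD)|$, and let $B=\cO(\DD)\oplus\cO(\DD)[1]$ be the trivial square-zero extension. The space of $k[z]$-algebra maps $\cO(M)\to B$ is contractible by Lemma \ref{lem:trans}(2). The space of $k[z]$-algebra maps $R\to|B|$ has set of components $\Ext^1_R(L,N)$, where $L$ is the algebraic cotangent complex of $R$ over $k[z]$. We show that this group is non-zero.

First, $\Omega^1_{\Frac(R)/k(z)}\ne0$. In characteristic zero, $R$ contains the transcendental function $\exp(cz)$ for small $c\ne0$. In characteristic $p$, choose $a_i\to0$ linearly independent over $k^p$. Every element of the compositum $k(z)\Frac(R)^p$ has all its Laurent coefficients in a finite extension of $k^p$. So $\sum a_iz^i$ is not in this compositum, and its differential is non-zero.

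Let $S=R$ in the non-Archimedean case. Over $\CC$, let $S$ be the ring of germs of holomorphic functions on the closed unit disc. We have maps $R\to S\to N$. Each non-zero element of $S$ is a unit times a polynomial, so $K=S\otimes_{k[z]}k(z)$ is a field. For $0\ne q\in k[z]$, the ring $R/q$ is a direct factor of $k[z]/q$, so $q$ acts invertibly on $L$. Thus $L\otimes_RS$ is a complex of $K$-vector spaces with non-zero $\pi_0$, and it has $K$ as a direct summand. Therefore $\Ext^1_R(L,N)$ has the direct summand
$$\Ext^1_S(K,N)=\Ext^1_{k[z]}(k(z),N)=\operatorname{coker}\bigl(N\to\textstyle\lim_qN/qN\bigr).$$
The ring $\lim_qN/qN$ is the product of the completed local rings of $\DD$. It has non-trivial idempotents, whereas its subring $N$ is a domain. So the cokernel is non-zero.
\end{proof}

\begin{thebibliography}{DAGIX}

\bibitem[BBK]{BBK} F. Bambozzi, O. Ben-Bassat, K. Kremnizer, \emph{Stein domains in Banach algebraic geometry}, J. Funct. Anal. 274 (2018).

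\bibitem[BKK]{BKK} O. Ben-Bassat, J. Kelly, K. Kremnizer, \emph{A perspective on the foundations of derived analytic geometry}, arXiv:2405.07936.

\bibitem[Ben]{Ben} O. Benoist, \emph{Stein spaces and Stein algebras}, arXiv:2410.05521.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem[dJvdP]{dJvdP} J. de Jong, M. van der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. 1 (1996).

\bibitem[For]{For} O. Forster, \emph{Zur Theorie der Steinschen Algebren und Moduln}, Math. Z. 97 (1967).

\bibitem[GaR]{GaR} O. Gabber, L. Ramero, \emph{Almost Ring Theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[GR]{GR} H. Grauert, R. Remmert, \emph{Theory of Stein Spaces}, Springer, 1979.

\bibitem[Hub]{Hub} R. Huber, \emph{\'Etale Cohomology of Rigid Analytic Varieties and Adic Spaces}, Vieweg, 1996.

\bibitem[Kau]{Kau} L. Kaup, \emph{Eine K\"unnethformel f\"ur Fr\'echetgarben}, Math. Z. 97 (1967).

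\bibitem[KL]{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[KM]{KM} J. Kelly, D. Mukherjee, \emph{Localising invariants in derived bornological geometry}, arXiv:2505.15750.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[DAGV]{DAGV} J. Lurie, \emph{Derived algebraic geometry V: structured spaces}, 2011.

\bibitem[DAGIX]{DAGIX} J. Lurie, \emph{Derived algebraic geometry IX: closed immersions}, 2011.

\bibitem[Mat]{Mat} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[Mik]{Mik} Y. Mikami, \emph{Fppf-descent for condensed animated rings}, arXiv:2311.13408.

\bibitem[Nar]{Nar} R. Narasimhan, \emph{Imbedding of holomorphically complete complex spaces}, Amer. J. Math. 82 (1960).

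\bibitem[Por]{Por} M. Porta, \emph{GAGA theorems in derived complex geometry}, arXiv:1506.09042.

\bibitem[PY18]{PY18} M. Porta, T. Y. Yu, \emph{Derived non-archimedean analytic spaces}, arXiv:1601.00859.

\bibitem[PY20]{PY20} M. Porta, T. Y. Yu, \emph{Representability theorem in derived analytic geometry}, arXiv:1704.01683.

\bibitem[Pri]{Pri} J. P. Pridham, \emph{A differential graded model for derived analytic geometry}, arXiv:1805.08538.

\bibitem[Soo]{Soo} A. Soor, \emph{A six-functor formalism for quasi-coherent sheaves and stratifications on rigid-analytic varieties}, arXiv:2409.07592.

\bibitem[Tay]{Tay} J. L. Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. 9 (1972).

\end{thebibliography}

\end{document}
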